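\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\let\vec\mathbf
\let\epsilon\varepsilon
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{The active Boltzmann equation at any coupling: From exact scattering to a long-time limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Boltzmann equation of anti-aligning self-propelled particles from their equations of motion, at any coupling strength and without a closure assumption. For any non-zero angular noise, the particle distribution converges to its solution in the dilute limit for as long as that solution is bounded. For homogeneous states this covers all times. The collision integral, previously known analytically to second order in the coupling, is obtained to all orders. The disordered state is linearly stable at every coupling, and self-diffusion saturates when the coupling is strong. For aligning couplings, where we retain the usual closure, the capture of pairs breaks analyticity at fourth order.
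\end{abstract}

\maketitle

Self-propelled particles (SPPs) that adjust their heading to that of their neighbours are a standard testing ground for the statistical physics of active matter~\cite{vicsek,marchetti,chate}. Their continuum description usually starts from a kinetic equation for the one-particle distribution. This equation comes either from a mean-field factorisation~\cite{peruani} or from a collision integral whose scattering rule is postulated~\cite{bertin,peshkov} or measured in two-body simulations~\cite{hanke}. In each case the statistics of colliding particles are assumed.

Ihle, Boltz, K\"ursten and Lindner~\cite{ihle,companion} went considerably further for the Kuramoto--Vicsek model. They solved the two-body problem, used it to close the BBGKY hierarchy, and evaluated the collision integral to second order in the coupling. Their theory has been extended to non-reciprocal mixtures~\cite{mihatsch}, and the effect of noise during collisions has been computed~\cite{dyson} within weak-coupling Landau theory~\cite{patelli}. Two limitations remain. First, the analytic results stop at second order; ref.~\cite{ihle} names finite coupling as a next step and mentions unpublished work on it. Second, the closure presupposes \emph{one-sided molecular chaos}, the independence of particles about to collide, and it discards three-body encounters.

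For Hamiltonian gases such assumptions have been removed, by Lanford for short times~\cite{lanford} and by Deng, Hani and Ma for hard spheres as long as the kinetic solution stays regular~\cite{dhm}. A recent preprint covers stable radial potentials~\cite{potentials}. These results concern volume-preserving dynamics and do not apply to alignment. Long-time results for stochastic models~\cite{reza,carlen} draw at random whether, or which, particles collide. In the active model this is decided by the trajectories.

In this Letter we remove both limitations for anti-aligning couplings. We give the collision integral at arbitrary coupling and prove that the resulting equation is the dilute limit of the $N$-particle dynamics. We then show that the disordered state is always linearly stable and treat aligning couplings at the level of ref.~\cite{ihle}. As an application we calculate the self-diffusion coefficient. All proofs are in the End Matter.

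We consider $N$ particles in a periodic box of size $L\times L$, with headings $\vec n(\theta)=(\cos\theta,\sin\theta)$ and
\begin{equation}
\label{model}
\dot{\vec r}_i=v_0\vec n(\theta_i)\,,\quad
\dot\theta_i=\Gamma\sum_{j\in\Omega_i}\sin(\theta_j-\theta_i)+\zeta_i\,.
\end{equation}
Here $\Omega_i$ comprises the particles at distance at most $R$ from particle $i$, which we say \emph{touch} it. The noises are Gaussian, with $\langle\zeta_i(t)\zeta_j(t')\rangle=2D_r\delta_{ij}\delta(t-t')$. As in ref.~\cite{ihle}, $S=\Gamma R/v_0$ is the coupling strength and $M=\pi R^2\rho_0$ the partner number at density $\rho_0=N/L^2$. We first take $S<0$.

The noiseless two-body solution~\cite{companion} can be put in a form that suits all couplings. Write $\theta_{1,2}=\bar\theta\mp\sigma\psi$ with $\sigma=\pm1$ and $0<\psi<\pi/2$. During contact $\bar\theta$ is constant and $\dot\psi=-\Gamma\sin2\psi$. The relative velocity is perpendicular to $\vec n(\bar\theta)$ and has magnitude $2v_0\sin\psi$. The relative position therefore follows a straight chord of the collision circle, of length $2R\sqrt{1-b^2}$ at impact parameter $bR$. The variable $u=\operatorname{artanh}(\sin\psi)$ obeys $\dot u=-2\Gamma\sin\psi$, so it changes by $-\Gamma/v_0$ per unit length of the chord. A collision is thus a shift,
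\begin{equation}
\label{shift}
u'=u+\kappa\,,\qquad\kappa=-2S\sqrt{1-b^2}\,.
\end{equation}
With $\sin\alpha=\tanh\kappa$, the outgoing headings are $\theta'_{1,2}=\bar\theta\mp\sigma\psi'$, where
\begin{equation}
\label{map}
\sin\psi'=\frac{\sin\psi+\sin\alpha}{1+\sin\alpha\sin\psi}\,.
\end{equation}
The range $\psi'<\alpha$ is the forbidden zone of ref.~\cite{ihle}.

Weighting each collision with its incoming flux gives the kinetic equation
\begin{align}
\label{boltz}
&\partial_tf+v_0\vec n\cdot\nabla f=D_r\partial_\theta^2f+Q[f,f]\,,\\
&Q[h,f]=2Rv_0\int_{-1}^1\!\dd b\iint\!\dd\theta_1\dd\theta_2\,\sin\psi\;h(\theta_1)f(\theta_2)\notag\\
&\hspace{2.6cm}\times\big[\delta(\theta-\theta_1')-\delta(\theta-\theta_1)\big]\,,\notag
\end{align}
with all distributions taken at the same position. We write $Q=Q^+-Q^-$ for gain and loss. For $f=\sum_n\hat f_n\mathrm e^{\mathrm in\theta}$, the $m$th mode of $Q[h,f]$ is $\sum_nK_{mn}\hat h_{m-n}\hat f_n$, with
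\begin{align}
\label{K}
K_{mn}=8Rv_0&\int_{-1}^1\!\dd b\int_0^{\pi/2}\!\dd\psi\,\sin\psi\\
&\times\big\{\cos[2n\psi+m(\psi'-\psi)]-\cos2n\psi\big\}\,.\notag
\end{align}
Expanding in $S$ returns the mean-field term and the coupling matrix $g_{mn}$ of ref.~\cite{ihle}, see appendix.

So far, Eq.~\eqref{boltz} is only a candidate. To state when it holds, we measure lengths on the scale of the mean free path and set $v_0=1$, $R=\epsilon$ and $\Gamma=S/\epsilon$. The dilute limit is $\epsilon\to0$ at fixed $S$, $D_r$ and $L$, with $N\propto1/\epsilon$ and hence $M=\mathcal O(\epsilon)$. In these units $f$ denotes $\epsilon$ times the phase-space density, which absorbs the factor $Rv_0$ in $Q$. We abbreviate $z=(\vec r,\theta)$.

\emph{Theorem. Let $S<0$ and $D_r>0$. Draw $N=\lfloor\epsilon^{-1}\!\int f_0\,\dd z\rfloor$ initial states independently from a density proportional to a bounded function $f_0\ge0$. If Eq.~\eqref{boltz} with initial value $f_0$ has a bounded solution on $[0,T]$, then for every $t\le T$ and every continuous $\chi$,}
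\begin{equation}
\label{limit}
\epsilon\sum_{i=1}^N\chi(z_i(t))\longrightarrow\int\!\chi(z)f(z,t)\,\dd z
\end{equation}
\emph{in probability as $\epsilon\to0$. If $f_0$ is spatially homogeneous, such a solution exists for every $T$.}

Since the particles are exchangeable, any fixed number of them become independent in this limit~\cite{sznitman}. Neither the coupling nor the number of collisions per particle has to be small, and $D_r$ may be any fixed fraction of the collision frequency.

The mechanism is as follows. The noise is negligible during a collision. Over a short free flight of duration $\delta$, however, it displaces a particle by much more than $R$, so that its next encounter is decided by fresh randomness. Particles involved in anything more complicated than an isolated binary collision are set aside as \emph{irregular}. They arise at a rate $\mathcal O(\delta)$ per particle and make every particle they touch irregular. We show that this spreading has a bounded rate, whatever the irregular particles do among themselves. Their fraction therefore stays $\mathcal O(\delta)$ over any finite time, and $\delta$ can be sent to zero at the end.

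We now turn to the consequences of Eq.~\eqref{boltz}, in the original units. Around the disordered state $f=\rho_0/2\pi$, the linearised collision operator is diagonal in the angular modes. Its eigenvalues $\lambda_m=\rho_0(K_{m0}+K_{mm})/2\pi$ are
\begin{align}
\label{lambda}
\lambda_m&=\frac{8Mv_0}{\pi^2R}\int_{-1}^1\Lambda_m\,\dd b\,,\\
\Lambda_m&=\int_0^{\pi/2}\!\dd\psi\,\sin\psi\cos m\psi\,(\cos m\psi'-\cos m\psi)\,.\notag
\end{align}
Their sign is not obvious. Strong anti-alignment leaves each pair almost antiparallel, which might favour nematic order. We prove in the appendix that
\begin{equation}
\label{stable}
\lambda_m<0\quad\text{for all }m\ne0\text{ and all }S<0\,.
\end{equation}
Streaming is anti-Hermitian, so the $L^2$ norm of a linear perturbation cannot grow at any wave vector, even for $D_r=0$. The finite-wavelength instability known from mean-field theory of anti-aligning particles~\cite{escaff} has no counterpart in the dilute limit, however strong the coupling.

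For alignment, $S>0$, the shift $\kappa$ is negative, and a pair with $u<|\kappa|$ never reaches the end of its chord. Following ref.~\cite{ihle}, we release such pairs by a small speed difference $\omega$ and take $\omega\to0$ after the dilute limit. A captured pair then becomes parallel before it drifts apart, while all other collisions are unchanged. Hence
\begin{equation}
\label{capture}
u'=\max(u+\kappa,0)\,.
\end{equation}
The theorem does not cover this case. Assuming one-sided molecular chaos, Eqs.~\eqref{boltz}, \eqref{K} and \eqref{lambda} hold with the map \eqref{capture} for every $S>0$. The disordered state loses stability to uniform polar order at $D_r=\lambda_1$. This threshold starts from the mean-field value $M\Gamma/2$ and tends to $8Mv_0/(3\pi^2R)$ for $S\to\infty$, the value for noiseless, perfectly aligning collisions~\cite{bertin}.

Reference~\cite{ihle} argued from analyticity that both signs of $S$ share one expansion. Equation~\eqref{capture} shows how far this is true. The analytic continuation of Eq.~\eqref{shift} lets $u'$ become negative and differs from Eq.~\eqref{capture} only for $u<|\kappa|$. The part of $K_{mn}$ that enters $Q[f,f]$ is symmetric under $n\to m-n$, with integrand $\sin\psi\cos[(2n-m)\psi](\cos m\psi'-\cos m\psi)$. To leading order it exceeds its continuation by
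\begin{equation}
8Rv_0\!\int_{-1}^1\!\!\dd b\!\int_0^{|\kappa|}\!\!\dd u\,\frac{m^2}{2}u(|\kappa|-u)^2=\frac{256}{45}m^2Rv_0S^4\,.
\end{equation}
The regularised expansions thus agree through third order and differ at fourth.

As an application, we calculate the self-diffusion coefficient for $S<0$. The theorem extends to particles that carry one of finitely many passive colours, each colour obeying Eq.~\eqref{boltz} with collision term $Q[h,f]$. Colouring by initial heading in a disordered gas gives the velocity autocorrelation $v_0^2\mathrm e^{-t/\tau_C}$, with $\tau_C^{-1}=D_r-\rho_0K_{10}/2\pi$. The angular integral is elementary,
\begin{align}
\label{tauC}
\tau_C^{-1}&=D_r+\frac{4Mv_0}{\pi^2R}\int_{-1}^1\!\dd b\,(1-\cos\alpha)\,\Phi(\alpha)\,,\\
\Phi(\alpha)&=\frac{\pi}{4\sin\alpha}+\frac1{\sin^2\alpha}-\frac{\frac\pi2-(\frac\pi2-\alpha)\cos\alpha}{\sin^3\alpha}\,,\notag
\end{align}
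and $D=v_0^2\tau_C/2$. The same function gives the polar relaxation rate through $\Lambda_1=\Phi\cos\alpha-\frac13$. At weak coupling,
\begin{equation}
\label{weak}
\tau_C^{-1}=D_r+\frac{32Mv_0S^2}{9\pi^2R}\Big[1-\frac{27\pi^2}{256}|S|+\mathcal O(S^2)\Big]\,.
\end{equation}
The leading term is the result of ref.~\cite{ihle}. The correction is about $10\%$ at $|S|=0.1$ and persists for $M\to0$. It lengthens $\tau_C$, which is the direction of the discrepancy with simulations reported there. Since the deflection $\psi'-\psi$ grows with $|S|$, the coefficient $D$ decreases monotonically. For $D_r\to0$ it saturates at
\begin{equation}
\label{sat}
D_\infty=\frac{\pi^2}{4(4-\pi)}\,\frac{v_0R}{M}\,.
\end{equation}
The second-order formula falls below this lower bound for $|S|\gtrsim0.7$.

We have shown that a dilute gas of anti-aligning SPPs obeys an explicit Boltzmann equation at every coupling, with molecular chaos following from the dynamics. The matrix \eqref{K} can replace its second-order approximation in derivations of hydrodynamic equations~\cite{ihle}. The proof relies on bounded speeds, a finite range, the separation of almost all isolated pairs and a bounded gain term, which suggests that it can be adapted to other torques. It does not cover $D_r=0$ before the dilute limit is taken, finite density, or alignment. For identical aligning particles, captured pairs would have to enter the kinetic description as a species of their own.

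\onecolumngrid
\appendix
\section{End Matter: Technical Derivations}

\subsection{Mode couplings and self-diffusion}

Since $\dd\psi/\dd u=\cos\psi$, we have $\psi'-\psi=\kappa\cos\psi-\frac12\kappa^2\sin\psi\cos\psi+\mathcal O(\kappa^3)$. The integrals of $\kappa$, $\kappa^2$ and $|\kappa|^3$ over $b$ are $-\pi S$, $16S^2/3$ and $3\pi|S|^3$. The first order of Eq.~\eqref{K} is then $\pi^2R^2\Gamma m(\delta_{n,1}-\delta_{n,-1})$, the mean-field term. The second order is $Rv_0S^2g_{mn}$ with
\begin{equation}
g_{mn}=\frac{16m}{3}\int_0^{\pi/2}\!\!\dd\psi\,\big[(\cos\psi-\cos3\psi)\sin2n\psi-m(\sin\psi+\sin3\psi)\cos2n\psi\big]
=\frac{8m}3\left[\frac{\frac m2+n}{n^2-\frac14}+\frac{\frac{3m}2-n}{n^2-\frac94}\right],
\end{equation}
as in ref.~\cite{ihle}. At finite coupling, put $x=\sin\psi$ and $s=\sin\alpha$. Equation~\eqref{map} gives
\begin{equation}
\label{cos}
\cos\psi'=\frac{\cos\alpha\cos\psi}{1+sx}\,,\qquad
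1-\cos(\psi'-\psi)=\frac{(1-\cos\alpha)\cos^2\psi}{1+sx}\,.
\end{equation}
Both $K_{10}$ and $\Lambda_1$ therefore reduce to $\Phi=\int_0^1\dd x\,x\sqrt{1-x^2}/(1+sx)$. Dividing $x(1-x^2)$ by $1+sx$ and using $\int_0^{\pi/2}\dd\psi/(1+s\sin\psi)=(\frac\pi2-\alpha)/\cos\alpha$ yields Eq.~\eqref{tauC}. Equations~\eqref{weak} and \eqref{sat} follow from $\Phi=\frac13-\frac{\pi}{16}\alpha+\mathcal O(\alpha^2)$ and $\Phi(\frac\pi2)=1-\frac\pi4$.

\subsection{Stability of the disordered state}

We show that $\Lambda_m<0$ for all $\kappa>0$ and $m\ge1$. For $m=1$ this follows from $\cos\psi'<\cos\psi$. For $m=2$, Eq.~\eqref{cos} gives
\begin{equation}
\Lambda_2=-2\int_0^{\pi/2}\!\dd\psi\,\sin^2\psi\cos^2\psi\cos2\psi\,\frac{H(x)}x\,,\qquad H(x)=1-\frac{\cos^2\alpha}{(1+sx)^2}\,.
\end{equation}
As $H$ is concave with $H(0)>0$, the ratio $H/x$ decreases strictly. The remaining factor of the integrand is odd about $\psi=\pi/4$ and positive below it. Hence $\Lambda_2<0$.

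For $m\ge3$, let $w=(\psi'+\psi)/2$, $\eta=(\psi'-\psi)/2$ and $q=\tanh(\kappa/2)$. Because $\mathrm e^u=\tan(\frac\pi4+\frac\psi2)$, Eq.~\eqref{shift} reads $\sin\eta=q\cos w$. Averaging with the probability measure $\sin\psi\,\dd\psi$,
\begin{equation}
2\Lambda_m=B_m-I_m\,,\qquad B_m=\langle\cos2mw-\cos2m\psi\rangle\,,\qquad I_m=\langle1-\cos2m\eta\rangle\,.
\end{equation}
The density of $w$ vanishes below $\alpha/2$. On $(\alpha/2,\pi/2)$ it is
\begin{equation}
\varrho(w)=\sin\psi\Big(1+\frac{q\sin w}{\cos\eta}\Big)=\frac{\cos2\eta}{\cos\eta}\sin w-q\cos2w\,.
\end{equation}
The first form shows that $\varrho$ increases from $0$ to $1+q$. Integration by parts and $\langle\cos2m\psi\rangle=1/(1-4m^2)$ then give
\begin{equation}
\label{B1}
B_m\le\frac{1+q}{2m}+\frac1{4m^2-1}\le\frac{38}{105}\,.
\end{equation}
A second bound is useful at small $q$. By orthogonality, $B_m=\int_0^{\pi/2}r(w)\cos2mw\,\dd w$ with $r=\varrho-\sin w+q\cos2w$. This function has zero integral. It is non-positive for $w>\alpha/2$ and at most $(q-\sin w)\cos w$ for $w<\alpha/2$. Its positive part thus has integral at most $q^2/2$, so $B_m\le q^2$.

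The density of $\eta$ is $q^{-1}(\cos\eta-q\cos^2w/\sin w)(\cos\eta+q\sin w)$. Both factors are non-negative and decrease with $\eta$, and the value at $\eta=0$ is $(1+q)/q$. The distribution is therefore a mixture of uniform distributions on intervals $[0,a]$ with $\langle1/a\rangle=(1+q)/q$. We use $\sin y/y\le(1+y^2/3)^{-1/2}$ for $y=2ma$. This bound is concave in $1/a$, so Jensen's inequality gives
\begin{equation}
I_m\ge1-\Big[1+\frac{4m^2q^2}{3(1+q)^2}\Big]^{-1/2}\ge1-\Big[1+\frac{12q^2}{(1+q)^2}\Big]^{-1/2}.
\end{equation}
The last expression exceeds $q^2$ whenever $13q^2-24q+10>0$, which includes $q\le3/5$. For $q\ge3/5$ it is at least $1-4/\sqrt{43}>0.39$, which exceeds the bound \eqref{B1}. This proves Eq.~\eqref{stable}.

\subsection{Free motion and isolated pairs}

The remaining three sections prove the theorem, in the scaled units. Let $P_t$ be the evolution of a free particle with noise, and $p_t(z,z')$ its kernel. The operator $P_t$ increases neither the supremum norm $\|\cdot\|_\infty$ nor the total variation norm $\|\cdot\|_1$. The field $\partial_\theta$ and its first two commutators with $\vec n\cdot\nabla$ span phase space. By H\"ormander's theorem~\cite{hormander}, $p_t$ is therefore smooth, and hence bounded, for $t>0$. A solution of Eq.~\eqref{boltz} means a solution of
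\begin{equation}
\label{mild}
f(t)=P_tf_0+\int_0^tP_{t-s}Q[f(s),f(s)]\,\dd s\,.
\end{equation}
At fixed $\theta_2$ and $b$, the map $\theta_1\mapsto\theta_1'=\theta_2-\sigma(\psi+\psi')$ is one-to-one with derivative at least $1/2$. With $\rho=\int f\,\dd\theta$, this gives
\begin{equation}
\label{gain}
\|Q^+[h,f]\|_\infty\le8\|\rho\|_\infty\|h\|_\infty\,.
\end{equation}
For homogeneous data, $Q$ is locally Lipschitz in $L^1(\dd\theta)$ and the evolution preserves positivity and mass. The solution is then global, with $\|f(t)\|_\infty\le\mathrm e^{8\rho t}\|f_0\|_\infty$. This is the last statement of the theorem.

By Girsanov's theorem, the law of the paths is absolutely continuous with respect to that of free paths. Almost surely, the circles $|\vec r_i-\vec r_j|=\epsilon$ are thus crossed transversally, finitely often and one at a time. Between crossings Eq.~\eqref{model} is Lipschitz, so initial states and noises determine the motion.

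We repeatedly use a \emph{sweep estimate}. Take two paths of speed at most one and translate one of them. The translations for which their distance equals $\epsilon$ at some time in an interval $\dd s$ have area at most $8\epsilon\,\dd s$. This is the area swept by a circle of radius $\epsilon$ moving at speed two.

Now start two particles from the measure $\frac12\varphi(z_1)\varphi(z_2)\dd z_1\dd z_2$, with $\varphi$ bounded. Let $\langle\cdot\rangle_{\rm c}$ be the integral over all starts and noises for which they touch during $[0,\delta]$. Denote their states at time $\delta$ by $z_i^+$ with the interaction and by $z_i^-$ without it. We claim that, as $\epsilon\to0$,
\begin{equation}
\label{pair}
\frac1\epsilon\big\langle\chi(z_1^\pm)+\chi(z_2^\pm)\big\rangle_{\rm c}\to\int\!\chi\,G^\pm[\varphi]\,\dd z\,,\qquad
G^\pm[\varphi]=\int_0^\delta P_{\delta-s}Q^\pm[P_s\varphi,P_s\varphi]\,\dd s\,.
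\end{equation}
We also claim that the pairs touching in both $[0,\delta]$ and $[\delta,2\delta]$ have measure $o(\epsilon)$, with or without the interaction.

To see this, consider a pair that leaves the collision circle transversally. During a short time $t'$ it stays beyond the tangent at the exit point, unless a heading changes by a fixed amount. The probability of such a change vanishes with $t'$, uniformly in $\epsilon$. After time $t'$ the densities are bounded by $\|p_{t'}\|_\infty$, so by the sweep estimate a contact up to time $2\delta$ has probability $\mathcal O(\epsilon)$. Taking $\epsilon\to0$ and then $t'\to0$, the probability of a return vanishes.

Free motion is reversible with respect to $\dd z$ up to a flip of the velocities. The same argument, run backwards, shows that an entry into the circle is the first contact with probability tending to one. Initial overlaps have measure $\mathcal O(\epsilon^2)$. First contacts at time $s$ thus have the asymptotic flux $\epsilon\sin\psi\,(P_s\varphi)(\vec r,\theta_1)(P_s\varphi)(\vec r,\theta_2)\,\dd b\,\dd s$, including the factor $\frac12$. On the time scale $\epsilon$ of a collision the noise is $\mathcal O(\sqrt\epsilon)$. The motion therefore converges to the noiseless one, which for almost all $(\psi,b)$ exits transversally after a finite time with the headings \eqref{map}. Dominated convergence proves both claims. The left side of Eq.~\eqref{pair} is a quadratic form in $\varphi$ bounded uniformly in $\epsilon$, so the convergence is uniform on compact sets of continuous $\varphi$.

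\subsection{Bound on the irregular particles}

It suffices to prove Eq.~\eqref{limit} at $t=T$. As in ref.~\cite{dhm}, we cut time into windows $W_n=[t_n,t_{n+1})$, with $t_n=n\delta$ and $T/\delta$ an integer. We let $\epsilon\to0$ at fixed $\delta$. Constants $C$ and $c$ depend on neither $\epsilon$ nor $\delta$. We discard the event, of probability $\mathcal O(\epsilon)$, that some particle initially touches two others.

Regular particles are grouped into \emph{units}, which are singles or pairs. All particles start as singles, and the following rules apply.
\begin{enumerate}
\item Two singles that touch become a pair. A pair formed in $W_n$ splits into singles at $t_{n+2}$ if it is still regular.
\item A pair formed in $W_n$ becomes irregular if its members touch each other in $W_{n+1}$. If a pair touches another unit, both become irregular. We call these events \emph{seeds}.
\item A unit that touches an irregular particle becomes irregular. We call this event an \emph{attachment}.
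\end{enumerate}
Irregular particles remain so, and each seed or attachment creates at most four of them. Let $A_n$ be the set of regular particles at the start of $W_n$, and let $\mu_n$ place mass $\epsilon$ at each of their states. Define $\varphi_n=P_\delta\mu_{n-1}$, with $\varphi_0=f_0$, and $\mathcal K=3+\sup_{t\le T}\|f(t)\|_\infty$. Let $n_*$ be the first $n$ with $\|\varphi_n\|_\infty>\mathcal K$, or $T/\delta$ if that is smaller. Until the last step we consider only windows with $n<n_*$.

For $i\in A_{n-1}$, launch a \emph{ghost} from $z_i(t_{n-1})$ that feels the noise $\zeta_i$ but no torques. Its \emph{record} $\xi_{i,n}$ consists of its state at $t_n$ and the noise $\zeta_i$ after $t_n$. For $n=0$ we use the initial states of all particles. A particle that is single at $t_n$ had no contact in $W_{n-1}$, so its state at $t_n$ equals that of its ghost. A single in $W_n$ is thus described by its record at $t_n$. A pair is described by the two records at the start of the window in which it formed. While regular, a unit moves as if it were alone.

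Records are dominated by a uniform ideal gas. For any $F\ge0$ and any $n_1,\dots,n_k$,
\begin{equation}
\label{dom}
\Big\langle\mathbf 1_{\{\max_ln_l<n_*\}}\sum_{i_1,\dots,i_k\ \rm distinct}F(\xi_{i_1,n_1},\dots,\xi_{i_k,n_k})\Big\rangle
\le\Big(\frac{\mathcal K}\epsilon\Big)^k\int F\,\dd\xi_1\cdots\dd\xi_k\,,
\end{equation}
where $\dd\xi$ is the product of $\dd z$ and the law of the noise. To prove this, let $n=\max_ln_l$ and fix the labels with $n_l<n$. Condition on their noises and on the history up to $t_{n-1}$. This determines their records and whether $n<n_*$. The ghosts launched at $t_{n-1}$ from other labels are conditionally independent, and their densities at $t_n$ add up to at most $\varphi_n/\epsilon\le\mathcal K/\epsilon$. Summing over these labels replaces each of their records by $(\mathcal K/\epsilon)\,\dd\xi$. We repeat this with the next largest $n_l$. For $n_l=0$ the bound follows from the initial distribution. (Diffusion is used to restore Poisson statistics in a related way in ref.~\cite{peres}.)

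We call the right side of Eq.~\eqref{dom} the \emph{weight} of a configuration. It is translation invariant, so contacts can be counted by translating whole units, as in the cluster expansion of ref.~\cite{bgss}. The singles present in a window have weight at most $C/\epsilon$. By the sweep estimate, the pairs have weight at most $C\delta/\epsilon$. Contacts between a pair and another unit then have weight at most $C\delta^2/\epsilon$ per window. Repeated contacts within a pair have weight $o(1/\epsilon)$, by the previous section. All seeds up to time $T$ together have weight at most $k_0=C\delta/\epsilon$. Finally, given the paths of at most $m$ irregular particles, the units that attach during $\dd s$ have weight at most $cm\,\dd s$. Only the speed of those paths enters this bound.

Order the seeds and attachments by their times $s_1\le s_2\le\dots$, and put $\gamma=2\mathrm e(1+4c)$. We show that, with probability tending to one,
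\begin{equation}
\label{barrier}
k\le\gamma k_0\,\mathrm e^{\gamma s_k}\quad\text{for all }k\,.
\end{equation}
Suppose this fails for the first time at event $k$. Then $k>\gamma k_0$ and $s_k<\bar s=\gamma^{-1}\ln(k/\gamma k_0)$. Before this event there are at most $4\gamma k_0\mathrm e^{\gamma s}$ irregular particles at time $s$.

The first $k$ events involve distinct particles, since each particle becomes irregular only once. Their records determine the motion of all irregular particles up to $s_k$, because any contact with a regular particle is itself an event. The probability of failure at event $k$ is therefore bounded, through Eq.~\eqref{dom}, by the weight of all such lists of $k$ events.

Let a list contain $j$ seeds. Each seed is a condition on its own records, so the seeds contribute at most $k_0^j/j!$. The irregular paths met by an attachment depend only on the seeds and on earlier attachments. We can thus integrate the attachments from last to first. Their times are ordered, and each has weight density at most $4c\gamma k_0\mathrm e^{\gamma s}$, whose integral up to $\bar s$ is less than $4ck/\gamma$. The total weight is at most
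\begin{equation}
\sum_{j=0}^k\frac{k_0^j}{j!}\,\frac{(4ck/\gamma)^{k-j}}{(k-j)!}\le\frac1{k!}\Big[\frac{(1+4c)k}{\gamma}\Big]^k\le2^{-k}\,.
\end{equation}
The sum over $k>\gamma k_0$ vanishes as $\epsilon\to0$, which proves Eq.~\eqref{barrier}. Up to time $t_{n_*}$ there are consequently at most $4\gamma k_0\mathrm e^{\gamma T}\le C\delta/\epsilon$ irregular particles.

\subsection{Convergence to the kinetic equation}

Call two labels a \emph{candidate} for $W_n$ if the free paths given by their records at $t_n$ touch in $W_n$. Evolve each candidate in isolation through $W_n$, with and without the interaction. Let $\nu_n^+$ and $\nu_n^-$, respectively, place mass $\epsilon$ at the resulting states. Let $\beta_n$ place mass $\epsilon$ at the states, at $t_{n+1}$, of the ghosts launched at $t_n$. A particle in $A_{n+1}$ either moved freely in $W_n$ or belongs to a pair formed in $W_n$, and such a pair is a candidate. Hence
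\begin{equation}
\label{balance}
\mu_{n+1}=\beta_n+\nu_n^+-\nu_n^-+E_n\,,\qquad\mu_{n+1}\le\beta_n+\nu_n^+\,.
\end{equation}
The error $E_n$ has two sources. One is the particles that become irregular in $W_n$. The other is the candidates that do not end $W_n$ as a newly formed regular pair.

Such a candidate fails in one of three ways.
\begin{enumerate}
\item[(a)] A member also belongs to another candidate for $W_n$.
\item[(b)] A member formed a pair in $W_{n-1}$. The free path given by its record at $t_{n-1}$ then has contacts in both windows, with two different partners or twice with the same one.
\item[(c)] A member became irregular in $W_{n-1}$ or $W_n$.
\end{enumerate}
By Eq.~\eqref{dom}, the sweep estimate and the bound on repeated contacts, the mean number of candidates of types (a) and (b) is at most $C\delta^2/\epsilon+o(1/\epsilon)$. The remaining candidates are disjoint, so those of type (c) are no more numerous than the new irregular particles. On the event \eqref{barrier}, the errors $e_n=\|E_n\|_1$ therefore satisfy $\langle\sum_{n<n_*}e_n\rangle\le C\delta$.

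Given the history at their launch, ghosts are independent. Thus $\int\chi\,\dd\beta_n$ has conditional mean $\int\chi P_\delta\mu_n$ and variance $\mathcal O(\epsilon)$. By Eq.~\eqref{pair}, $\int\chi\,\dd\nu_n^\pm$ has conditional mean $\int\chi G^\pm[\varphi_n]+o(1)$. Here we use that, for $n\ge1$, $\varphi_n$ lies in a compact set of continuous functions, and that the terms with equal labels contribute $\mathcal O(\epsilon)$. The variance is again $\mathcal O(\epsilon)$, because only candidates that share a label are correlated.

From any sequence $\epsilon\to0$, choose a subsequence along which $n_*$ and the $\mu_n$ and $e_n$ converge jointly in law, using weak convergence for the measures. The map $\mu\mapsto P_\delta\mu$ is continuous into the supremum norm. In the limit, almost surely, $\mu_0=f_0$, and for $n<n_*$ we have $\|\varphi_n\|_\infty\le\mathcal K$ and
\begin{equation}
\label{scheme}
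\big\|\mu_{n+1}-P_\delta\mu_n-G^+[\varphi_n]+G^-[\varphi_n]\big\|_1\le e_n\,,\qquad
\mu_{n+1}\le P_\delta\mu_n+G^+[\varphi_n]\,.
\end{equation}
Moreover, $\|\varphi_{n_*}\|_\infty\ge\mathcal K$ unless $n_*=T/\delta$.

Let $d_n=\|\mu_n-f(t_n)\|_1$, with $d_{-1}=0$. Equation~\eqref{mild} gives $\|P_s\varphi_n-f(t_n+s)\|_1\le d_{n-1}+C\delta$ for $s\le\delta$. On functions bounded by $\mathcal K$, the operator $Q$ is Lipschitz in $\|\cdot\|_1$. Comparing Eqs.~\eqref{scheme} and \eqref{mild},
\begin{equation}
d_{n+1}\le d_n+C\delta\,(d_{n-1}+\delta)+e_n\,,\qquad\text{so that}\qquad\max_{n\le n_*}d_n\le C\Big(\delta+\sum_{n<n_*}e_n\Big)\,.
\end{equation}
By Markov's inequality, this maximum is below $\sqrt\delta$ with probability at least $1-C\sqrt\delta$.

It remains to show that $n_*=T/\delta$ on this event. Equation~\eqref{gain} gives $\|G^+[\varphi_n]\|_\infty\le16\pi\mathcal K^2\delta$ for $n<n_*$. Fix $\tau=1/(32\pi\mathcal K^2)$, take $\delta\le\tau$, and iterate the second inequality of Eq.~\eqref{scheme} backwards from $\mu_{n_*-1}$ over $\lceil\tau/\delta\rceil$ windows. If time zero is reached first, stop there. The gain terms add up to at most one. The starting measure is either $f_0$, or it is within $\sqrt\delta$ of $f$ and is propagated for at least a time $\tau$. In both cases
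\begin{equation}
\|\varphi_{n_*}\|_\infty\le(\mathcal K-3)+\|p_\tau\|_\infty\sqrt\delta+1<\mathcal K
\end{equation}
for small $\delta$. Hence $n_*=T/\delta$.

The irregular particles carry mass at most $C\delta$. With probability at least $1-C\sqrt\delta$, the limit of the full empirical measure at time $T$ is thus within $C\sqrt\delta$ of $f(T)$. That measure does not depend on $\delta$, so letting $\delta\to0$ proves Eq.~\eqref{limit}. Passive colours leave the bounds on ghosts and irregular particles unchanged, and Eq.~\eqref{scheme} then holds for each colour with $Q[h,f]$ in place of $Q[f,f]$.

\begin{thebibliography}{99}
\bibitem{vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen, and O. Shochet, Phys. Rev. Lett. \textbf{75}, 1226 (1995).
\bibitem{marchetti} M. C. Marchetti \emph{et al.}, Rev. Mod. Phys. \textbf{85}, 1143 (2013).
\bibitem{chate} H. Chat\'e, Annu. Rev. Condens. Matter Phys. \textbf{11}, 189 (2020).
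\bibitem{peruani} F. Peruani, A. Deutsch, and M. B\"ar, Eur. Phys. J. Spec. Top. \textbf{157}, 111 (2008).
\bibitem{bertin} E. Bertin, M. Droz, and G. Gr\'egoire, Phys. Rev. E \textbf{74}, 022101 (2006); J. Phys. A \textbf{42}, 445001 (2009).
\bibitem{peshkov} A. Peshkov, E. Bertin, F. Ginelli, and H. Chat\'e, Eur. Phys. J. Spec. Top. \textbf{223}, 1315 (2014).
\bibitem{hanke} T. Hanke, C. A. Weber, and E. Frey, Phys. Rev. E \textbf{88}, 052309 (2013).
\bibitem{ihle} T. Ihle, H.-H. Boltz, R. K\"ursten, and B. Lindner, The active Boltzmann equation: From dilute collisions to exact kinetic theory, arXiv:2303.03354.
\bibitem{companion} T. Ihle, H.-H. Boltz, R. K\"ursten, and B. Lindner, Asymptotically exact scattering theory of the Kuramoto-Vicsek model, arXiv:2303.03357.
\bibitem{mihatsch} J. Mihatsch and T. Ihle, Phys. Rev. E \textbf{112}, 054110 (2025).
\bibitem{dyson} H.-H. Boltz, M.-R. Schultz, and T. Ihle, Statistical mechanics of noisy collisions in active matter: Dyson-Landau theory, arXiv:2611.30910.
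\bibitem{patelli} A. Patelli, J. Stat. Mech. (2021) 033210.
\bibitem{lanford} O. E. Lanford III, in \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics Vol.~38 (Springer, 1975), p.~1.
\bibitem{dhm} Y. Deng, Z. Hani, and X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.
\bibitem{potentials} OpenAI, The Boltzmann--Grad limit for stable radial potentials on regular kinetic intervals, preprint (2026), github.com/openai/math.
\bibitem{reza} F. Rezakhanlou, Commun. Math. Phys. \textbf{248}, 553 (2004).
\bibitem{carlen} E. Carlen, P. Degond, and B. Wennberg, Kinetic limits for pair-interaction driven master equations and biological swarm models, arXiv:1109.4538.
\bibitem{sznitman} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Mathematics Vol.~1464 (Springer, 1991), p.~165.
\bibitem{escaff} D. Escaff, Phys. Rev. E \textbf{109}, 024602 (2024).
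\bibitem{hormander} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{peres} Y. Peres, A. Sinclair, P. Sousi, and A. Stauffer, Probab. Theory Relat. Fields \textbf{156}, 273 (2013).
\bibitem{bgss} T. Bodineau, I. Gallagher, L. Saint-Raymond, and S. Simonella, J. Math. Phys. \textbf{63}, 073301 (2022).
\end{thebibliography}
\end{document}
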